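\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\srp}{\operatorname{srp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\saw}[1]{\left(\!\!\left(#1\right)\!\!\right)}
\newcommand{\sumstar}{\sideset{}{^*}\sum_{h,k}}

\title{A short proof of the asymptotic expansions for moments of reciprocal sums
of distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kim, and Kim gave Hardy--Ramanujan type expansions for the first two
moments $s_1(n)$ and $s_2(n)$ of the sum of reciprocal parts of a partition into
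distinct parts. We give a short proof of both, in which the non-modular piece of
the generating function is handled by one partial fraction identity. The error
term for $s_2(n)$ improves from $O(n^{3/2})$ to $O(n)$. We also correct the
branch of a logarithm in the original statements, and we prove that this
correction is necessary.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Write $p(n)$ for the number of ways to express $n$ as an unordered sum of
positive integers. Hardy and Ramanujan \cite{HR} used the modular behavior of
\[
 P(q):=\sum_{n\ge0}p(n)q^n=\prod_{r\ge1}\frac1{1-q^r}
\]
to approximate $p(n)$ by a sum over the roots of unity of order $O(\sqrt n)$,
and Rademacher \cite{Ra} turned their approximation into a convergent series.
The root of unity $e^{2\pi ih/k}$ enters through
$\omega_{h,k}:=e^{\pi is(h,k)}$, where
\[
 s(h,k):=\sum_{\ell=1}^{k}\saw{\frac\ell k}\saw{\frac{h\ell}k}
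\]
is the \emph{Dedekind sum}. Here $(\!(x)\!):=x-\lfloor x\rfloor-\frac12$ for
$x\notin\Z$ and $(\!(x)\!):=0$ for $x\in\Z$.

Let $\mathcal D_n$ consist of the partitions of $n$ with no repeated part, and
let $\srp(\lambda)$ be the sum of the reciprocals of the parts of $\lambda$.
Graham \cite{Gr} showed that $\srp$ takes the value $1$ on $\mathcal D_n$ for
every $n\ge78$. Kim and Kim \cite{KK} found the leading asymptotics of the
moments
\[
 s_j(n):=\sum_{\lambda\in\mathcal D_n}\srp(\lambda)^j\qquad(j\in\{1,2\}),
\]
and Bridges \cite{Br} determined the limiting distribution of $\srp$.
Bringmann, Kim, and Kim \cite[Theorems 1.1 and 1.3]{BKK} gave expansions of
$s_1(n)$ and $s_2(n)$ whose errors are only polynomial in $n$. The purpose of
this paper is to give a much shorter proof of these expansions.

To state them, we set
\[
 M:=24n+1,\qquad \Lambda:=\log(2M),\qquad X_k:=\frac{\pi\sqrt M}{6\sqrt2\,k},
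 \qquad W_{h,k}:=\frac{\omega_{h,k}}{\omega_{2h,k}}e^{-\frac{2\pi inh}k}.
\]
A starred sum runs over coprime $h,k$ with $0\le h<k\le N:=\lfloor\sqrt n\rfloor$
and $k$ odd. We write $I_\nu$ for the modified Bessel function and $\Log$ for
the principal logarithm, and we define
\begin{equation}\label{E:a}
 a_{h,k}:=\pi i\big(s(h,k)-2s(2h,k)\big)-\log(2).
\end{equation}

\begin{thm}\label{T:1}
As $n\to\infty$,
\[
 s_1(n)=\sumstar W_{h,k}\left(\left(a_{h,k}+\frac\Lambda4\right)
 \frac{\pi I_1(X_k)}{k\sqrt M}+\frac{\pi^2I_2(X_k)}{4\sqrt2\,k^2M}
 +\frac{3\sqrt2\,I_0(X_k)}M\right)+O\left(\sqrt n\right).
\]
\end{thm}

The second moment involves the integral
$\mathbb I(x):=\int_0^\pi\theta^2\cos(\theta)e^{x\cos(\theta)}d\theta$ and, with
$B_\nu$ the Bernoulli polynomials, the numbers
\begin{align*}
 \alpha_{h,k}&:=\frac{(3k-1)\pi^2}{48}+\pi^2k\sum_{\ell=1}^{2k}(-1)^\ell
   \saw{\frac{h\ell}k}^2B_2\left(\frac\ell{2k}\right),
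 & b_{h,k}&:=a_{h,k}^2+\alpha_{h,k},\\
 \beta_{h,k}&:=\frac{8\pi^2ik}3\sum_{\ell=1}^{2k}(-1)^\ell
   \saw{\frac{h\ell}k}B_3\left(\frac\ell{2k}\right)-\frac{7k\zeta(3)}{2\pi},
 & c_{h,k}&:=\frac{\pi a_{h,k}}{2k}+\beta_{h,k}.
\end{align*}

\begin{thm}\label{T:2}
As $n\to\infty$,
\[
 s_2(n)=\sumstar W_{h,k}\left(\sum_{r=0}^3\gamma_rI_r(X_k)
 +\Lambda\sum_{r=0}^2\delta_rI_r(X_k)+\Lambda^2\varrho I_1(X_k)
 +\psi\,\mathbb I(X_k)\right)+O(n),
\]
where
\begin{gather*}
 \gamma_0:=\frac{6\sqrt2(a_{h,k}M-3)}{M^2},\quad
 \gamma_1:=\frac{\pi(b_{h,k}M+3)}{kM^{\frac32}},\quad
 \gamma_2:=\frac{\pi c_{h,k}}{\sqrt2\,kM},\quad
 \gamma_3:=\frac{3\pi^3}{32k^3M^{\frac32}},\\
 \delta_0:=\frac3{\sqrt2M},\quad
 \delta_1:=\frac{\pi a_{h,k}}{2k\sqrt M},\quad
 \delta_2:=\frac{\pi^2}{8\sqrt2\,k^2M},\quad
 \varrho:=\frac\pi{16k\sqrt M},\quad
 \psi:=-\frac1{4k\sqrt M}.
\end{gather*}
\end{thm}

We have taken the factor $W_{h,k}$ out of the coefficients of \cite{BKK}. Apart
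from this, our statements differ from theirs in two ways. First, the error term
for $s_2(n)$ is $O(n^{3/2})$ in \cite{BKK}. Second, in place of \eqref{E:a} they
use
\[
 \widetilde a_{h,k}:=\Log\left(\frac{\omega_{h,k}}{2\omega_{2h,k}^2}\right),
\]
which agrees with $a_{h,k}$ only modulo $2\pi i$. With that branch both
expansions are false, so the change cannot be avoided. More precisely, let
$\widetilde s_j(n)$ denote the starred sums in Theorems \ref{T:1} and \ref{T:2},
formed with $\widetilde a_{h,k}$ in place of $a_{h,k}$ throughout.

\begin{prop}\label{P:branch}
For $j\in\{1,2\}$, as $n\to\infty$,
\[
 s_j(n)-\widetilde s_j(n)=\frac{4\pi^2I_1(X_{11})}{11\sqrt M}
 \left(\frac\Lambda2\right)^{j-1}
 \left(\sin\left(\frac{5\pi(2n-1)}{11}\right)+o(1)\right).
\]
In particular, this difference grows exponentially in $\sqrt n$ along
$n\not\equiv6\pmod{11}$.
\end{prop}

\begin{rem}
The discrepancy goes back to \cite[Lemma 3.1]{BKK}, where a holomorphic
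logarithm is written as a principal value. It affects only terms with $k\ge11$,
which are small in the range $n\le1000$ tabulated there. Corollaries 1.2 and 1.4
of \cite{BKK} come from the term $k=1$ and are not affected.
\end{rem}

The main difficulty is the behavior near roots of unity of the non-modular series
\[
 g_2(q):=\sum_{r\ge1}\frac{q^r}{r^2(1+q^r)^2}.
\]
The proof in \cite{BKK}, which is the only one known to us, applies
Euler--Maclaurin summation to sums of trilogarithms, evaluates the remainder
integrals by residues, resums the outcome for each parity of $k$, and simplifies
the constants with the dilogarithm inversion formula. The same authors later
wrote $g_2$ as the derivative of a combination of Eichler integrals \cite{BKK2}
(see also Straub \cite{St}). Its behavior could therefore also be deduced from
Apostol's transformation formula for Lambert series \cite{Ap1}, which moves the
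work into that theorem.

We need none of these results. We keep the Farey dissection of \cite{BKK}, and
the only transformation law we quote is Dedekind's formula for $\log P(q)$.
There are three simplifications.
\begin{enumerate}
\item For odd $k$, we write $g_2$ as an absolutely convergent double series and
split its summand into four partial fractions. This gives the principal part
directly (Lemma \ref{L:g2}).
\item For even $k$, no expansion of $g_2$ is needed, since Parseval's identity
bounds all of these arcs at once. This also gives the smaller error term.
\item We move each remaining integral to a circle, where it is elementary. No
$K$-Bessel functions or derivatives of $I_\nu$ with respect to $\nu$ occur.
\end{enumerate}
The tools themselves are classical. Partial fractions in lattice sums go back to
Eisenstein \cite{We}, and they underlie several proofs of Ramanujan's formula
for odd zeta values (see \cite{BS,Ch}). The contour in (3) is the one behind
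Schl\"afli's integrals for Bessel functions \cite[Chapter VI]{Wa}, and
completing a Farey arc to a loop follows Lehner \cite{Le}. The statement of
Lemma \ref{L:g2} is the odd case of \cite[Corollary 3.6 and Lemma 3.7]{BKK};
what we contribute is its proof.

Section \ref{S:pre} collects standard facts and evaluates the integrals we need.
In Section \ref{S:pp} we find the principal parts of the generating functions,
and in Section \ref{S:cm} we deduce Theorems \ref{T:1} and \ref{T:2}. Section
\ref{S:branch} contains the proof of Proposition \ref{P:branch}, and Section
\ref{S:out} poses two questions.

\section{Preliminaries}\label{S:pre}

Throughout, $n$ is large and all implied constants are absolute. For coprime
$h\in\Z$, $k\ge1$ and for $\re(z)>0$, we put
\[
 q:=e^{\frac{2\pi i}k(h+iz)},\qquad y:=\frac1k\re\left(\frac1z\right).
\]

\subsection{The partition multiplier}
Let $\log P(q):=\sum_{r\ge1}\frac{q^r}{r(1-q^r)}$ be the holomorphic logarithm
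of $P$. Dedekind's transformation formula (see \cite[Chapter 3]{Ap2}) states
that, if $hh'\equiv-1\pmod k$, then
\begin{equation}\label{E:Ded}
 \log P(q)=\pi is(h,k)+\frac{\Log(z)}2+\frac\pi{12k}\left(\frac1z-z\right)
 +\log P\left(e^{\frac{2\pi i}k\left(h'+\frac iz\right)}\right).
\end{equation}
This is an exact equality, not merely one modulo $2\pi i$. For $y\ge\frac14$,
the last term is $O(e^{-2\pi y})$.

\subsection{Bernoulli polynomials and the cotangent}
Conditionally convergent series over $r\in\Z$ are understood as limits of sums
over $|r|\le K$. Set $\widetilde B_1(x):=(\!(x)\!)$ and
$\widetilde B_\nu(x):=B_\nu(x-\lfloor x\rfloor)$ for $\nu\ge2$. For real $x$
and complex $w\notin\Z$, we have the familiar expansions
\begin{gather}
 \sum_{r\ne0}\frac{e^{2\pi irx}}{r^\nu}
 =-\frac{(2\pi i)^\nu}{\nu!}\widetilde B_\nu(x),\label{E:Fourier}\\
 \sum_{r\in\Z}\frac1{w+r}=\pi\cot(\pi w),\qquad
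 \sum_{r\in\Z}\frac1{(w+r)^2}=\frac{\pi^2}{\sin^2(\pi w)}.\label{E:cot}
\end{gather}

\subsection{Farey fractions}
We cut the circle $|q|=e^{-2\pi/n}$ at the mediants of the Farey sequence of
order $N$. The arc belonging to $\frac hk$, where $0\le h<k\le N$, is given by
\[
 z=\frac kn-ik\Phi,\quad-\vartheta'_{h,k}\le\Phi\le\vartheta''_{h,k},
 \qquad\text{with}\qquad
 \frac1{2kN}\le\vartheta'_{h,k},\vartheta''_{h,k}\le\frac1{k(N+1)}.
\]
We write $\int_{h,k}$ for the integral over this $\Phi$-interval. The lengths of
these intervals add up to $1$. On each arc we have
\begin{equation}\label{E:arc}
 \frac1n\le|z|\le\sqrt{\frac2n},\qquad y=\frac1{n|z|^2}\ge\frac12,
\end{equation}
and at its endpoints $|z|\ge\frac1{2\sqrt n}$.

\subsection{Integral approximations}
Let $R:=(2M)^{-1/2}$, so that $\frac1n\le R<\frac1{2\sqrt n}$ and
\[
 E_k(z):=\exp\left(\frac{\pi Mz}{12k}+\frac\pi{24kz}\right)
 =\exp\left(\frac{X_k}2\left(\frac zR+\frac Rz\right)\right).
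\]
For a polynomial $H(z)$ in $z$ and $\Log(z)$, define
\[
 \langle H\rangle:=\frac1{2\pi}\int_{-\pi}^\pi
 H\left(Re^{i\theta}\right)e^{i\theta+X_k\cos(\theta)}d\theta.
\]

\begin{lem}\label{L:contour}
If $|H(z)|\le C$ for $R\le|z|\le\sqrt{2/n}$, then
\[
 \int_{h,k}H(z)E_k(z)\,d\Phi=\frac{2\pi R}k\langle H\rangle
 +O\left(\frac C{k\sqrt n}\right).
\]
\end{lem}

\begin{proof}
The left-hand side is $\frac1{ik}\int_{z_-}^{z_+}H(z)E_k(z)dz$, where $z_-$ and
$z_+$ are the lower and upper endpoints of the arc. By Cauchy's theorem in the
plane slit along the negative axis, we may use the following path. From $z_-$ go
clockwise along $|z|=|z_-|$ to the slit, and follow its lower edge to $-R$. Go
once counterclockwise around $|z|=R$. Then follow the upper edge to $-|z_+|$,
and go clockwise along $|z|=|z_+|$ to $z_+$.

The circle $|z|=R$ contributes $\frac{2\pi R}k\langle H\rangle$. The rest of the
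path has length $O(n^{-1/2})$. On it, $R\le|z|\le\sqrt{2/n}$ and
$\re(z)\le\frac kn$, and hence
\[
 \log|E_k(z)|=\frac{\pi\re(z)}{12k}\left(M+\frac1{2|z|^2}\right)
 \le\frac{\pi M}{6n}\ll1.\qedhere
\]
\end{proof}

\begin{lem}\label{L:table}
Let $k\le N$, and abbreviate $X:=X_k$, $I_r:=I_r(X)$, and
$\mathbb I:=\mathbb I(X)$. Then, for integers $r\ge0$,
\begin{align*}
 \langle z^r\rangle&=R^rI_{r+1},&
 \langle z\Log(z)\rangle&=-R\left(\frac\Lambda2I_2+\frac{2I_1}X
   -\frac{2I_0}{X^2}\right)+O(1),\\
 \langle\Log(z)\rangle&=-\frac\Lambda2I_1-\frac{I_0}X+O(1),&
 \langle\Log^2(z)\rangle&=\frac{\Lambda^2}4I_1+\frac{\Lambda I_0}X
   -\frac{\mathbb I}\pi+O(\Lambda).
\end{align*}
\end{lem}

\begin{proof}
On the circle, $\Log(z)=-\frac\Lambda2+i\theta$. The standard formula
$I_r=\frac1{2\pi}\int_{-\pi}^\pi e^{ir\theta+X\cos(\theta)}d\theta$ gives
$\langle e^{ir\theta}\rangle=I_{r+1}$, and by definition
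$\langle\theta^2\rangle=\mathbb I/\pi$. Dropping odd integrands and integrating
by parts, we also find
\begin{align*}
 \langle i\theta\rangle&=\frac1{2\pi X}\int_{-\pi}^\pi\theta\,
   d\left(e^{X\cos(\theta)}\right)=-\frac{I_0}X+O(1),\\
 \left\langle i\theta e^{i\theta}\right\rangle&=\frac1\pi\int_{-\pi}^\pi\theta\,
   d\left(\left(\frac{\cos(\theta)}X-\frac1{X^2}\right)e^{X\cos(\theta)}\right)
   =-\frac{2I_1}X+\frac{2I_0}{X^2}+O(1).
\end{align*}
The boundary terms are $O(1)$ because $X\ge\pi/\sqrt3$. The lemma follows by
linearity.
\end{proof}

\section{Principal parts}\label{S:pp}

Let $Q(q):=\prod_{r\ge1}(1+q^r)=P(q)/P(q^2)$. Differentiating
\[
 \prod_{r\ge1}\left(1+e^{\frac xr}q^r\right)
 =\sum_{n\ge0}\sum_{\lambda\in\mathcal D_n}e^{x\srp(\lambda)}q^n
\]
once and twice at $x=0$ gives, as in \cite{KK},
\begin{equation}\label{E:gf}
 \sum_{n\ge0}s_j(n)q^n=Q(q)F_j(q),\qquad F_1:=g_1,\qquad F_2:=g_1^2+g_2,
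\end{equation}
where
\[
 g_1(q):=\sum_{r\ge1}\frac{q^r}{r(1+q^r)}=\log P(q)-2\log P\left(q^2\right).
\]

\subsection{$s_1(n)$}
For odd $k$, put
\[
 Q_{h,k}(z):=\frac{\omega_{h,k}}{\sqrt2\,\omega_{2h,k}}
 e^{\frac\pi{24kz}+\frac{\pi z}{12k}},\qquad
 H_1(z):=a_{h,k}-\frac{\Log(z)}2+\frac{\pi z}{4k}.
\]

\begin{lem}\label{L:g1}
Suppose that $y\ge\frac12$. If $k$ is even, then $Q(q)\ll1$. If $k$ is odd, then
\[
 Q(q)=Q_{h,k}(z)\left(1+O\left(e^{-\pi y}\right)\right),\qquad
 g_1(q)=H_1(z)+O\left(e^{-\pi y}\right).
\]
\end{lem}

\begin{proof}
Apply \eqref{E:Ded} to $q$ and to $q^2$. For odd $k$, the point $q^2$
corresponds to $(2h,k,2z)$ in place of $(h,k,z)$, and both formulas follow by
subtraction. For even $k$ it corresponds to $(h,\frac k2,z)$, so that
$\log|Q(q)|=-\frac{\pi y}{12}+\frac{\pi\re(z)}{12k}+O(1)$. This is bounded above
since $k|z|\le\frac1y\le2$.
\end{proof}

\subsection{$s_2(n)$}
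The next lemma is the core of the proof.

\begin{lem}\label{L:g2}
If $k$ is odd and $y\ge\frac12$, then
\[
 g_2(q)=\alpha_{h,k}+\beta_{h,k}z+\frac{\pi^2z^2}{8k^2}
 +O\left(e^{-\pi y}\right).
\]
\end{lem}

\begin{proof}
Let $\tau:=\frac{h+iz}k$ and $u:=2iz$. By \eqref{E:cot},
\[
 \frac{q^r}{(1+q^r)^2}=\frac1{4\cos^2(\pi r\tau)}
 =\frac1{\pi^2}\sum_{m\text{ odd}}\frac1{(m+2r\tau)^2},
\]
which is even in $r$. For fixed $\tau$, the sum $\sum_m|m+2r\tau|^{-2}$ is
bounded for $r\ne0$, so the resulting double series for $g_2$ converges
absolutely. We substitute $t:=km+2hr$ and sum over $r$ first. The condition on
$(t,r)$ is $t\equiv2hr+k\pmod{2k}$. As $\gcd(2h,k)=1$, it says that $t$ is odd
and that $r$ lies in a certain residue class $r_t$ modulo $k$, which is the zero
class exactly when $k\mid t$. Thus
\[
 \frac{2\pi^2}{k^2}g_2(q)=\sum_{t\text{ odd}}\
 \sum_{\substack{r\equiv r_t\ (\mathrm{mod}\,k)\\r\ne0}}\frac1{r^2(t+ru)^2}.
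\]
Now we insert the identity
\[
 \frac1{r^2(t+ru)^2}=\frac1{t^2r^2}-\frac{2u}{t^3r}
 +\frac{2u^2}{t^3(t+ru)}+\frac{u^2}{t^2(t+ru)^2}.
\]
The last two fractions are summed over $r$ by \eqref{E:cot}. If $k\mid t$, we
must then subtract their value $3u^2/t^4$ at $r=0$. This gives
\begin{equation}\label{E:exact}
 \frac{2\pi^2}{k^2}g_2(q)=T_{2,2}-2uT_{3,1}
 +\sum_{t\text{ odd}}\left(\frac{2\pi u\cot(\pi w_t)}{kt^3}
 +\frac{\pi^2}{k^2t^2\sin^2(\pi w_t)}\right)
 -\frac{3u^2}{k^4}\sum_{t\text{ odd}}\frac1{t^4},
\end{equation}
where
\[
 w_t:=\frac1k\left(r_t+\frac tu\right),\qquad
 T_{\mu,\nu}:=\sum_{t\text{ odd}}\frac1{t^\mu}
 \sum_{\substack{r\equiv r_t\ (\mathrm{mod}\,k)\\r\ne0}}\frac1{r^\nu}.
\]
The inner sums in $T_{\mu,\nu}$ are periodic in $t$, and
$\im(w_t)=-\frac{ty}2$ implies
\[
 \cot(\pi w_t)=i\sgn(t)+O\left(e^{-\pi y}\right),\qquad
 \sin^{-2}(\pi w_t)\ll e^{-\pi y}.
\]
In particular, all series over $t$ in \eqref{E:exact} converge absolutely. The
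sums of $|t|^{-3}$ and $t^{-4}$ over odd $t\in\Z$ are $\frac74\zeta(3)$ and
$\frac{\pi^4}{48}$, and $k|z|\le2$. Hence
\begin{equation}\label{E:poly}
 g_2(q)=\frac{k^2T_{2,2}}{2\pi^2}
 -\left(\frac{2ik^2T_{3,1}}{\pi^2}+\frac{7k\zeta(3)}{2\pi}\right)z
 +\frac{\pi^2z^2}{8k^2}+O\left(e^{-\pi y}\right).
\end{equation}

It remains to identify the coefficients. The indicator function of
$t\equiv2hr+k\pmod{2k}$ is
$\frac1{2k}\sum_{\ell=1}^{2k}(-1)^\ell e^{\pi it\ell/k}e^{-2\pi irh\ell/k}$. So
\eqref{E:Fourier}, applied to $r$ and then to $t$, yields
\[
 T_{\mu,\nu}=\frac{(2\pi i)^{\mu+\nu}}{2k\,\mu!\,\nu!}
 \sum_{\ell=1}^{2k}(-1)^\ell B_\mu\left(\frac\ell{2k}\right)
 \widetilde B_\nu\left(-\frac{h\ell}k\right)\qquad(\mu\ge2).
\]
The coefficient of $z$ in \eqref{E:poly} is therefore $\beta_{h,k}$, and the
constant term is
$\pi^2k\sum_\ell(-1)^\ell B_2(\frac\ell{2k})\widetilde B_2(\frac{h\ell}k)$. Now
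$\widetilde B_2(x)=(\!(x)\!)^2-\frac1{12}$, with an additional $\frac14$ if
$x\in\Z$. From $\sum_{\ell=1}^mB_2(\frac\ell m)=\frac1{6m}$ we get
$\sum_{\ell=1}^{2k}(-1)^\ell B_2(\frac\ell{2k})=\frac1{4k}$, and the terms
$\ell\in\{k,2k\}$ of this sum add up to $B_2(1)-B_2(\frac12)=\frac14$. Since
$\pi^2k(\frac1{16}-\frac1{48k})=\frac{(3k-1)\pi^2}{48}$, the constant term is
$\alpha_{h,k}$.
\end{proof}

Accordingly, for odd $k$ we define
\begin{align*}
 H_2(z)&:=H_1^2(z)+\alpha_{h,k}+\beta_{h,k}z+\frac{\pi^2z^2}{8k^2}\\
 &\phantom{:}=b_{h,k}+c_{h,k}z+\frac{3\pi^2z^2}{16k^2}-a_{h,k}\Log(z)
 -\frac{\pi z\Log(z)}{4k}+\frac{\Log^2(z)}4.
\end{align*}
Termwise estimates give $a_{h,k}\ll k$ and $\alpha_{h,k},\beta_{h,k}\ll k^2$.
Thus, for $k\le N$ and $j\in\{1,2\}$,
\begin{equation}\label{E:Hbound}
 H_j(z)\ll n^{\frac j2}\qquad\text{whenever}\qquad
 \frac1n\le|z|\le\sqrt{\frac2n}.
\end{equation}

\section{Proof of Theorems \ref{T:1} and \ref{T:2}}\label{S:cm}

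\subsection{The Circle Method}
We treat $j=1$ and $j=2$ together. By \eqref{E:gf} and Cauchy's formula,
\[
 s_j(n)=\sum_{\substack{0\le h<k\le N\\\gcd(h,k)=1}}e^{-\frac{2\pi inh}k}
 \int_{h,k}Q(q)F_j(q)e^{\frac{2\pi nz}k}d\Phi,
\]
and $|e^{2\pi nz/k}|=e^{2\pi}$ on every arc.

We begin with even $k$. Let $\|\cdot\|_p$ be the $L^p$-norm on
$|q|=e^{-2\pi/n}$ with respect to normalized arc length. By Lemma \ref{L:g1},
these arcs together contribute $O(\|F_j\|_1)$. Parseval's identity gives
\[
 \left\|\frac{q^r}{1+q^r}\right\|_2^2\le
 \left\|\frac{q^r}{(1+q^r)^2}\right\|_1=\frac{|q|^r}{1-|q|^{2r}}
 =\frac1{2\sinh\left(\frac{2\pi r}n\right)}\le\frac nr.
\]
By the triangle inequality, $\|g_1\|_2\le\zeta(\frac32)\sqrt n$ and
$\|g_2\|_1\le\zeta(3)n$. Hence $\|F_j\|_1\ll n^{j/2}$.

Next let $k$ be odd. On the arc, Lemmas \ref{L:g1} and \ref{L:g2} together with
\eqref{E:arc} and \eqref{E:Hbound} give $F_j(q)=H_j(z)+O(n^{j/2}e^{-\pi y})$.
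Since $Q_{h,k}(z)\ll e^{\pi y/24}$, it follows that
\[
 Q(q)F_j(q)=Q_{h,k}(z)H_j(z)+O\left(n^{\frac j2}\right).
\]
The arcs have total length $1$, so
\[
 s_j(n)=\sumstar\frac{W_{h,k}}{\sqrt2}\int_{h,k}H_j(z)E_k(z)\,d\Phi
 +O\left(n^{\frac j2}\right).
\]
We apply Lemma \ref{L:contour}, with $C\ll n^{j/2}$ by \eqref{E:Hbound}. Because
\begin{equation}\label{E:count}
 \sumstar\frac1{k\sqrt n}\le\frac N{\sqrt n}\le1,
\end{equation}
we arrive at
\begin{equation}\label{E:master}
 s_j(n)=\sumstar\frac{\pi W_{h,k}}{k\sqrt M}\langle H_j\rangle
 +O\left(n^{\frac j2}\right).
\end{equation}
By \eqref{E:count}, it suffices to know each $\langle H_j\rangle$ up to
$O(n^{j/2})$. We use the abbreviations of Lemma \ref{L:table} and the values
\begin{equation}\label{E:values}
 R=\frac1{\sqrt{2M}},\qquad\frac\pi{k\sqrt M}\cdot\frac1X=\frac{6\sqrt2}M,
 \qquad\frac{\pi R}{2kX}=\frac3M.
\end{equation}

\subsection{Proof of Theorem \ref{T:1}}
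Lemma \ref{L:table} gives
\[
 \langle H_1\rangle=\left(a_{h,k}+\frac\Lambda4\right)I_1+\frac{\pi R}{4k}I_2
 +\frac{I_0}{2X}+O(1).
\]
Inserting this into \eqref{E:master} and using \eqref{E:values} proves the
theorem.\qed

\subsection{Proof of Theorem \ref{T:2}}
Lemma \ref{L:table} and the last identity in \eqref{E:values} give
\begin{multline*}
 \langle H_2\rangle=\left(a_{h,k}-\frac3M\right)\frac{I_0}X
 +\left(b_{h,k}+\frac3M\right)I_1+c_{h,k}RI_2+\frac{3\pi^2R^2}{16k^2}I_3\\
 +\Lambda\left(\frac{I_0}{4X}+\frac{a_{h,k}}2I_1+\frac{\pi R}{8k}I_2\right)
 +\frac{\Lambda^2}{16}I_1-\frac{\mathbb I}{4\pi}+O(k+\Lambda).
\end{multline*}
After multiplication by $\frac\pi{k\sqrt M}$, the nine coefficients become, in
order, $\gamma_0$, $\gamma_1$, $\gamma_2$, $\gamma_3$, $\delta_0$, $\delta_1$,
$\delta_2$, $\varrho$, and $\psi$. The theorem now follows from
\eqref{E:master}.\qed

\section{Proof of Proposition \ref{P:branch}}\label{S:branch}

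This section is not needed for the two theorems. Put
$\sigma(h,k):=s(h,k)-2s(2h,k)$, so that $a_{h,k}=\widetilde a_{h,k}$ whenever
$|\sigma(h,k)|<1$. We have $\sigma(0,1)=0$ and $\sigma(k-h,k)=-\sigma(h,k)$. For
$0<h<\frac k2$ coprime to $k$, in increasing order of $h$, the definition of the
Dedekind sum gives the following values.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
k&3&5&7&9&11\\
\midrule
\sigma(h,k)&\frac16&\frac15,\frac25&\frac3{14},-\frac1{14},\frac9{14}&
\frac29,\frac49,\frac89&
\frac5{22},-\frac1{22},-\frac7{22},\frac9{22},\frac{25}{22}\\
\bottomrule
\end{array}
\]
So for $k\le11$, the difference $a_{h,k}-\widetilde a_{h,k}$ vanishes except at
$(5,11)$ and $(6,11)$, where it equals $2\pi i$ and $-2\pi i$, respectively.

Compare $\widetilde s_j(n)$ with the expansions in Theorems \ref{T:1} and
\ref{T:2}. The terms with $k\ge13$ and the error terms are at most $e^{X_{13}}$
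times a fixed power of $n$. They are negligible, because
$I_r(x)\sim e^x/\sqrt{2\pi x}$ as $x\to\infty$. For $j=2$ and $k=11$, the change
in $\Lambda\delta_1I_1$ exceeds all other changes by a factor $\gg\Lambda$.
Hence, for both values of $j$,
\[
 s_j(n)-\widetilde s_j(n)=\frac{\pi I_1(X_{11})}{11\sqrt M}
 \left(\frac\Lambda2\right)^{j-1}\big(2\pi i(W_{5,11}-W_{6,11})+o(1)\big).
\]
From $s(5,11)=-\frac5{22}$ and $s(10,11)=-\frac{15}{22}$ we obtain
$W_{5,11}=e^{-5\pi i(2n-1)/11}=\overline{W_{6,11}}$. This gives the claimed
formula. The sine in it vanishes exactly when $n\equiv6\pmod{11}$.\qed

\section{Outlook}\label{S:out}

The higher moments of $\srp$ involve the series
$g_m(q):=\sum_{r\ge1}r^{-m}[(w\frac d{dw})^m\Log(1+w)]_{w=q^r}$ studied in
\cite{BKK2}. The natural analogue of Lemma \ref{L:g2} would start from the
partial fraction decomposition of $r^{-m}(t+ru)^{-m}$. Which error terms does
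this yield for the $m$-th moment?

It is also natural to ask whether the expansions in Theorems \ref{T:1} and
\ref{T:2} can be turned into convergent series of Rademacher type. We have used
only trivial bounds for $a_{h,k}$, $\alpha_{h,k}$, and $\beta_{h,k}$, and an
answer would seem to require finer information on their averages over $h$.

\end{document}
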